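\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\man}{\mathcal{M}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Escobar type theorems by the second derivative test]{Escobar Type Theorems for degenerate conformal equations by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C18, 53C21; Secondary 35J70.}
\keywords{Degenerate conformal equations, Schouten tensor, boundary mean curvature}

\begin{abstract}
We give an elementary proof of the theorem of Abanto and Espinar that no conformal metric on the closed hemisphere solves a degenerate fully nonlinear elliptic equation with non-positive constant boundary mean curvature. The proof evaluates the Schouten tensor at a maximum point of the conformal factor, and needs only Taylor's formula. The same test, followed by an integration, determines all solutions with minimal boundary on a compact annulus.
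\end{abstract}

\maketitle

\section{Introduction}

Let $(\man,g)$ be a compact Riemannian manifold with boundary, of dimension $m\geq3$. We write $R(g)$ for its scalar curvature and $h(g)$ for the mean curvature of $\partial\man$, normalized so that $h=1$ for the Euclidean unit ball. The Yamabe problem with boundary asks for a conformal metric for which both are constant. J. Escobar \cite{Esc} classified the solutions on the ball, or equivalently on the closed hemisphere $\ov{\s^m_+}$ with its round metric $g_0$. In particular, none of them has $R=0$ and $h\leq0$.

In the fully nonlinear version of the problem, proposed by A. Li and Y.Y. Li \cite{LiLi}, one prescribes a function of the eigenvalues $\lambda(g)=(\lambda_1,\ldots,\lambda_m)$, taken with respect to $g$, of the Schouten tensor
$$
\Sch(g)=\frac{1}{m-2}\left(\Ric(g)-\frac{R(g)}{2(m-1)}\,g\right).
$$
Set $\Gamma_m=\{x\in\R^m: x_i>0\text{ for all }i\}$ and $\Gamma_1=\{x\in\R^m:\sum x_i>0\}$. By \emph{elliptic data} we mean a pair $(f,\Gamma)$ such that
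\begin{enumerate}
\item $\Gamma$ is an open convex symmetric cone with $\Gamma_m\subset\Gamma\subset\Gamma_1$;
\item $f\in C^0(\ov\Gamma)\cap C^1(\Gamma)$ is symmetric and homogeneous of degree one;
\item $f=0$ on $\partial\Gamma$, while $f>0$ and $\nabla f\in\Gamma_m$ in $\Gamma$.
\end{enumerate}
The \emph{degenerate} equation $f(\lambda(g))=0$ therefore says that $\lambda(g)\in\partial\Gamma$. D.~P. Abanto and J.~M. Espinar extended Escobar's obstruction to all such equations.

\begin{quote}
{\bf Theorem \cite[Theorem 3.1]{AE}.} {\it For any elliptic data $(f,\Gamma)$ and any constant $c\leq0$, no metric $g=e^{2\rho}g_0$ with $\rho\in C^{2,\alpha}(\ov{\s^m_+})$ satisfies both $f(\lambda(g))=0$ in $\ov{\s^m_+}$ and $h(g)=c$ on $\partial\s^m_+$.}
\end{quote}

Their proof builds on \cite{CE,EGM}. It represents $g$ by a horospherically concave hypersurface of hyperbolic space, makes this hypersurface embedded by the parallel flow, places it on one side of an equidistant hypersurface and computes the angle between the two. A sweep by horospheres then gives an interior contact point, which is ruled out by a comparison principle of Y.Y. Li \cite{Li}.

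The closest other work we know is an earlier lemma of Y.Y. Li and L. Nguyen.

\begin{quote}
{\bf Lemma \cite[Lemma 15]{LN}.} {\it A conformal class on a compact manifold with boundary cannot contain both a $C^2$ metric with $\lambda\in\Gamma$ and $h\geq0$, and a Lipschitz metric with $\lambda\in\partial\Gamma$ and $h\leq0$ in the viscosity sense.}
\end{quote}

Since $g_0$ is of the first kind, this lemma also implies the theorem above, even for non-constant $h(g)\leq 0$. We use neither result. Our purpose is to give a direct proof, by calculus alone, of the following form of the theorem.

\begin{quote}
{\bf Theorem \ref{main}.} {\it For any elliptic data $(f,\Gamma)$, no metric $g=e^{2\rho}g_0$ with $\rho\in C^2(\ov{\s^m_+})$ satisfies both $f(\lambda(g))=0$ in $\s^m_+$ and $h(g)\leq0$ on $\partial\s^m_+$.}
\end{quote}

The reason is that $\Sch(g)\geq\frac12g_0$ at a maximum point of $\rho$. Comparing two conformal metrics at an extremum of their ratio is a standard idea (see, for instance, \cite[Section 3]{LN2}), and our argument can be regarded as the round, $C^2$ case of the principle in the lemma of Li and Nguyen. We claim no novelty for that principle. The point to stress is that the boundary requires no extra tool. A contact point there is usually excluded by a Hopf lemma, or by a barrier that makes the boundary inequality strict, as in \cite[Section 2]{CLL}. Here it need not be excluded. The sign of $h(g)$ makes a boundary maximum a critical point, and a quadratic form that is non-positive on a half-space is non-positive everywhere. Thus no hypersurface, barrier, perturbation or result from elliptic theory enters the proof.

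Section \ref{tools} contains this observation, and Section \ref{ball} deduces Theorem \ref{main}. The proof of the main theorem ends there; the rest of the paper consists of further applications. In Section \ref{annulus} we consider the annulus
$$
\A(r)=\{x\in\s^m : r<d_{\s^m}(x,{\bf n})<\pi/2\},\qquad 0<r<\pi/2,
$$
where ${\bf n}=e_{m+1}$ is the north pole. Abanto and Espinar \cite[Theorem 5.1]{AE} showed, using reflections and a symmetry theorem from \cite{Li}, that a solution with minimal boundary is rotationally invariant and unique up to dilations. We obtain this in explicit form.

\begin{quote}
{\bf Theorem \ref{cyl}.} {\it The degenerate equation has a $C^2$ solution on $\ov{\A(r)}$ with minimal boundary if and only if $(-1,1,\ldots,1)\in\partial\Gamma$. The solutions are then the positive constant multiples of $(1-x_{m+1}^2)^{-1}g_0$.}
\end{quote}

Their second extension of Escobar's theorem, \cite[Theorem 5.2]{AE}, follows as Theorem \ref{punct}. Section \ref{two} covers $m=2$. We do not revisit the results of \cite{AE} on non-degenerate equations, on symmetry in punctured balls or on noncompact annuli.

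\section{Conformal metrics at a maximum point}\label{tools}

Let $(\man,\bar g)$ be a Riemannian manifold with boundary and inward unit normal $\nu$. For $g=e^{2u}\bar g$ we have the classical formulas
\begin{align}
\Sch(g)&=\Sch(\bar g)-\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2\,\bar g,\label{sch}\\
e^{u}h(g)&=h(\bar g)-\partial_\nu u,\label{mean}
\end{align}
where derivatives and norms refer to $\bar g$.

\begin{lemma}\label{test}
Let $u\in C^2(\man)$ satisfy $\partial_\nu u\geq0$ on $\partial\man$. If $u$ attains its maximum at $p\in\man$, then $du(p)=0$ and $\nabla^2u(p)\leq0$.
\end{lemma}

\begin{proof}
At an interior point this is the second derivative test. Let $p\in\partial\man$. By maximality, the tangential derivatives of $u$ vanish at $p$ and $\partial_\nu u(p)\leq0$. Together with the hypothesis, this gives $du(p)=0$.

Take coordinates centered at $p$ in which $\man$ is locally $\{y_m\geq0\}$. For any vector $v$ with $v_m\geq0$, Taylor's formula at the critical point $p$ gives
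$$
0\geq u(sv)-u(0)=\tfrac12 s^2\,\nabla^2u(p)(v,v)+o(s^2)\qquad\text{as }s\to0^+.
$$
Hence $\nabla^2u(p)(v,v)\leq0$. This inequality is unchanged when $v$ is replaced by $-v$, so it holds for all $v$.
\end{proof}

\section{Non-existence on the hemisphere}\label{ball}

\begin{theorem}\label{main}
For any elliptic data $(f,\Gamma)$, no metric $g=e^{2\rho}g_0$ with $\rho\in C^2(\ov{\s^m_+})$ satisfies
$$
\left\{\begin{array}{rcll}
f(\lambda(g))&=&0&\text{ in }\s^m_+,\\
h(g)&\leq&0&\text{ on }\partial\s^m_+.
\end{array}\right.
$$
\end{theorem}

\begin{proof}
The round hemisphere has $h(g_0)=0$ and $\Sch(g_0)=\frac12g_0$. If $h(g)\leq0$, then $\partial_\nu\rho=-e^\rho h(g)\geq0$ by \eqref{mean}. Let $p$ be a maximum point of $\rho$ on $\ov{\s^m_+}$. By Lemma \ref{test} and \eqref{sch},
$$
\Sch(g)=\tfrac12g_0-\nabla^2\rho\geq\tfrac12g_0\qquad\text{at }p.
$$
By continuity, $\lambda(g)\in\Gamma_m\subset\Gamma$ at all points near $p$, and there $f(\lambda(g))>0$.
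\end{proof}

Of the conditions on $(f,\Gamma)$, we used only that $f>0$ on $\Gamma_m$. Of the hemisphere, we used only that it is compact, with minimal boundary and positive definite Schouten tensor. This gives the following extension.

\begin{corollary}\label{lcf}
Let $\man$ be a smooth, compact, simply connected, locally conformally flat Riemannian manifold of dimension $m\geq3$, with connected umbilic boundary. For any elliptic data, no $C^2$ conformal metric $g$ satisfies both $f(\lambda(g))=0$ in $\man$ and $h(g)\leq0$ on $\partial\man$.
\end{corollary}

\begin{proof}
By Liouville's theorem, conformal charts of $\man$ with values in $\s^m$ differ locally by M\"obius transformations. As $\man$ is simply connected, any one of them continues to a conformal immersion $\Phi:\man\to\s^m$, Kuiper's developing map \cite{Kui}. Umbilicity is conformally invariant, so $\Phi|_{\partial\man}$ is a connected umbilic hypersurface, and its image lies in a round hypersphere. After a M\"obius transformation, this is the equator. Then $\bar g=\Phi^*g_0$ belongs to the given conformal class and has $h(\bar g)=0$ and $\Sch(\bar g)=\frac12\bar g$. The proof of Theorem \ref{main} applies with $\bar g$ in place of $g_0$.
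\end{proof}

The corresponding statement \cite[Theorem 3.2]{AE} assumes non-negative scalar curvature, which is not needed here. It does not list connectedness of the boundary among its hypotheses, but that condition cannot be omitted; see Remark \ref{sigmak}.

\section{The annulus with minimal boundary}\label{annulus}

The map $(t,\theta)\mapsto(\theta/\cosh t,\tanh t)$ identifies $[0,\infty)\times\s^{m-1}$ with $\ov{\s^m_+}\setminus\{{\bf n}\}$. It identifies $[0,L]\times\s^{m-1}$ with $\ov{\A(r)}$, where $\tanh L=\cos r$. We take as background the cylindrical metric
$$
g_c=dt^2+g_{\s^{m-1}}=\cosh^2t\;g_0=(1-x_{m+1}^2)^{-1}g_0 .
$$
It has $\Sch(g_c)=\frac12g_c-dt^2$, so that
$$
\lambda(g_c)=\tfrac12\ell,\qquad \ell:=(-1,1,\ldots,1).
$$
For $g=e^{2u}g_c$, formula \eqref{sch} reads
\begin{equation}\label{schcyl}
\Sch(g)=\tfrac12g_c-dt^2-\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g_c .
\end{equation}
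By \eqref{mean}, a slice $\{t=\text{const}\}$ is minimal for $g$ exactly when $u_t=0$ on it.

We list eigenvalues in increasing order, and write $x\leq y$ if $x_i\leq y_i$ for all $i$. In that case $y-x\in\ov{\Gamma_m}\subset\ov\Gamma$. Since $\Gamma$ is an open convex cone, it follows that
\begin{equation}\label{mono}
x\leq y,\ x\in\Gamma\ \Longrightarrow\ y\in\Gamma,\qquad\quad
x\leq y,\ x\in\ov\Gamma\ \Longrightarrow\ y\in\ov\Gamma .
\end{equation}

The next lemma replaces the equation by a linear inequality. The first half of its proof is the known fact that $\Ric(g)\geq0$ under its hypotheses, which goes back to P. Guan, J. Viaclovsky and G. Wang \cite{GVW} (see also \cite{LN2}).

\begin{lemma}\label{linear}
Suppose that $\ell\notin\Gamma$. At every point where $g=e^{2u}g_c$ has $\lambda(g)\in\ov\Gamma$,
$$
Pu:=(m-1)u_{tt}+\Delta_\theta u\leq0 .
$$
\end{lemma}

\begin{proof}
Let $x\in\Gamma$ and let $s$ be the mean of $x_2,\ldots,x_m$. Averaging over the permutations of these entries gives $(x_1,s,\ldots,s)\in\Gamma$. Suppose that $x_1+s\leq0$. Since $x_1+(m-1)s>0$, we get $s>0$. Moreover $(x_1,s,\ldots,s)\leq s\ell$, so $\ell\in\Gamma$ by \eqref{mono}, a contradiction. Therefore
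$$
(m-2)x_1+\sum_jx_j=(m-1)(x_1+s)>0 .
$$
By symmetry and continuity, $(m-2)x_i+\sum_jx_j\geq0$ for all $x\in\ov\Gamma$ and all $i$.

The eigenvalues of $S=\Sch(g)$ with respect to $g_c$ are $e^{2u}\lambda(g)\in\ov\Gamma$. Hence the form $(m-2)S+(\tr_{g_c}S)\,g_c$ is non-negative. From \eqref{schcyl},
\begin{align*}
S(\partial_t,\partial_t)&=-\tfrac12-u_{tt}+u_t^2-\tfrac12|\nabla u|^2,\\
\tr_{g_c}S&=\tfrac{m-2}{2}-u_{tt}-\Delta_\theta u-\tfrac{m-2}{2}|\nabla u|^2 .
\end{align*}
Thus $0\leq(m-2)S(\partial_t,\partial_t)+\tr_{g_c}S=-Pu-(m-2)|\nabla_\theta u|^2\leq -Pu$.
\end{proof}

\begin{theorem}\label{cyl}
Let $(f,\Gamma)$ be elliptic data and $0<r<\pi/2$. The problem
\begin{equation}\label{pa}
\left\{\begin{array}{rcll}
f(\lambda(g))&=&0&\text{ in }\A(r),\\
h(g)&=&0&\text{ on }\partial\A(r)
\end{array}\right.
\end{equation}
has a solution $g=e^{2\rho}g_0$ with $\rho\in C^2(\ov{\A(r)})$ if and only if $\ell\in\partial\Gamma$. The solutions are then the positive constant multiples of $g_c$.
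\end{theorem}

\begin{proof}
If $\ell\in\partial\Gamma$, these multiples are solutions. Conversely, let $g=e^{2u}g_c$ be a solution. Then $u_t=0$ for $t\in\{0,L\}$, and by continuity $\lambda(g)\in\partial\Gamma$ up to the boundary. Apply Lemma \ref{test} to $u$ and to $-u$. By \eqref{schcyl} and the min-max characterization of eigenvalues,
$$
e^{2u}\lambda(g)\geq\tfrac12\ell\ \text{ at a maximum of }u,\qquad
e^{2u}\lambda(g)\leq\tfrac12\ell\ \text{ at a minimum of }u .
$$
By \eqref{mono}, the first inequality gives $\ell\notin\Gamma$ and the second gives $\ell\in\ov\Gamma$. So $\ell\in\partial\Gamma$, and $Pu\leq0$ by Lemma \ref{linear}.

Now integrate over $[0,L]\times\s^{m-1}$. The boundary condition gives $\int Pu=0$, so $Pu\equiv0$. Then
$$
0=-\int u\,Pu=\int\left((m-1)u_t^2+|\nabla_\theta u|^2\right),
$$
and $u$ is constant.
\end{proof}

Following \cite{AE}, a \emph{punctured solution} is a metric $g=e^{2\rho}g_0$ on $\ov{\s^m_+}\setminus\{{\bf n}\}$, with $f(\lambda(g))=0$ and with $h(g)=0$ on $\partial\s^m_+$, such that $e^{-\rho}$ extends to a $C^2$ function on $\ov{\s^m_+}$ vanishing at ${\bf n}$.

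\begin{theorem}\label{punct}
If a punctured solution exists for $(f,\Gamma)$, then \eqref{pa} has no solution for any $r\in(0,\pi/2)$.
\end{theorem}

\begin{proof}
Write the punctured solution as $e^{2\rho}g_0=e^{2u}g_c$. Let $d$ be the spherical distance to ${\bf n}$, so that $\sin d=1/\cosh t$. The extension of $e^{-\rho}$ attains its minimum value $0$ at ${\bf n}$, so $e^{-\rho}=O(d^2)$ and $e^{-u}=e^{-\rho}/\sin d=O(d)$. Consequently
$$
U(t):=\int_{\s^{m-1}}u(t,\theta)\,d\theta\longrightarrow+\infty\qquad\text{as }t\to\infty .
$$
If \eqref{pa} had a solution, then $\ell\notin\Gamma$ by Theorem \ref{cyl}, and Lemma \ref{linear} would give $(m-1)U''=\int_{\s^{m-1}}Pu\,d\theta\leq0$. The equator is minimal, so $U'(0)=0$. Hence $U\leq U(0)$, a contradiction.
\end{proof}

\begin{remark}\label{sigmak}
In the notation of \cite{LN2}, the condition $\ell\in\partial\Gamma$ is $\mu_\Gamma^+=1$. The elementary symmetric functions satisfy $\sigma_j(\ell)=\frac{m-2j}{m}\binom mj$. So for $f=\sigma_k^{1/k}$ on $\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}$, problem \eqref{pa} is solvable exactly when $m=2k$. This agrees with \cite[Section 5]{AE}; compare also the radial solutions in \cite{CHY} and \cite[Example 1]{LN}.

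For $m=2k\geq4$, the cylinder $([0,L]\times\s^{m-1},g_c)$ is simply connected and locally conformally flat, has positive scalar curvature and totally geodesic boundary, and satisfies $\lambda(g_c)\in\partial\Gamma_k$. Thus Corollary \ref{lcf} fails if the boundary is allowed to be disconnected.
\end{remark}

\section{Dimension two}\label{two}

On domains of $\s^2$, the Schouten tensor of $g=e^{2\rho}g_0$ is defined in \cite[Section 7]{AE} by \eqref{sch}, with $\bar g=g_0$ and $\Sch(g_0)=\frac12g_0$. Formula \eqref{mean} holds with $h$ the geodesic curvature. The following statement contains \cite[Theorems 7.1 and 7.2]{AE}.

\begin{theorem}
Theorems \ref{main}, \ref{cyl} and \ref{punct} hold for $m=2$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} is unchanged. So are the other two, once \eqref{schcyl} is derived from the definition. Put $w=\log\cosh t$, so that $g_0=e^{-2w}g_c$ and $\rho=u+w$. With unmarked derivatives and norms referring to $g_c$,
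$$
\nabla^2_{g_0}\rho=\nabla^2\rho+dw\otimes d\rho+d\rho\otimes dw-\langle\nabla w,\nabla\rho\rangle\,g_c .
$$
Substituting this in the definition gives
$$
\Sch(g)=\tfrac12\left(e^{-2w}+w_t^2\right)g_c-\left(w_{tt}+w_t^2\right)dt^2-\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g_c .
$$
Both expressions in parentheses equal $1$, so this is \eqref{schcyl}.
\end{proof}

\end{document}
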